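\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\hc}[1]{\mathbf{#1}}
\newcommand{\lspan}{\operatorname{span}}

\title[A short proof of the characterization of multi-nets]{Multi-nets. A short proof of the characterization of nets with planar or circular parameter rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bobenko, Pottmann and R\"orig proved that five properties of a quadrilateral net are equivalent. Among them are the planarity of all parameter rectangles and being a projective translation net. We give a short proof of the full theorem. Homogeneous coordinates are chosen along a spanning tree, and an induction along one strip shows that they split as a sum. All statements about large rectangles are read off from this sum. We also obtain a smooth version without taking limits, and the classification of multi-circular nets without using reflections.
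\end{abstract}

\maketitle

\section{Introduction}

Many kinds of parametrized surfaces are discretized by a condition on the faces of a quadrilateral net. Planar faces correspond to conjugate parameters and circular faces to curvature line parameters. Bobenko, Pottmann and R\"orig~\cite{BPR} require such conditions of all parameter rectangles and call the resulting nets \emph{multi-nets}. Their main theorem \cite[Sect.~2]{BPR} gives five equivalent descriptions of the nets with planar parameter rectangles, one of which is the formula
\[
  x_{i,j}=[\hc p_i+\hc q_j].
\]
Their classifications of multi-$Q^*$-, multi-circular and multi-conical nets rest on this theorem.

In this note we give a simpler proof of it (Theorem~\ref{thm:main}). We follow one rule:
\begin{center}
  \emph{Construct the formula first, and read the incidences off the formula.}
\end{center}
The original proof has three substantial steps. The first shows that the lines across a strip are concurrent. The second is an incidence argument on a $2\times2$ patch, from which the planarity of large rectangles is inferred. The third normalizes the homogeneous coordinates of all faces simultaneously. We keep the first step, which is a classical fact about lines that meet pairwise. The gains are the following.
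\begin{itemize}
\item
  The second step disappears, together with the passage from $2\times2$ patches to arbitrary rectangles. Distant parameter lines are compared by one subtraction.
\item
  The third step, whose consistency is left to the reader in~\cite{BPR}, becomes an induction along one strip. It uses only that a vector belonging both to a line and to a point off that line is zero.
\item
  General position comes down to two explicit conditions, one on faces and one on strips. Nothing is assumed about distant parameter lines or about the mutual position of the Laplace points of different strips.
\end{itemize}

\subsection*{Related work}

Nets with planar faces go back to Sauer~\cite{Sauer}, and their Laplace transforms were introduced by Doliwa~\cite{Doliwa}; see \cite{BS} for the general theory. Smooth surfaces with planar parameter rectangles were identified as projective translation surfaces by Degen~\cite{Degen}. Behind this lies the classical fact that a Laplace equation whose two invariants vanish can be rescaled to $\hc f_{uv}=0$, see~\cite{Darboux}.

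The closest earlier work is~\cite{BPR} itself, which contains the only proof of the full discrete theorem that we know. Our comparisons refer to its arXiv version. The statements of Theorems~\ref{thm:main} and~\ref{thm:circular} are due to its authors, as is the idea of classifying multi-circular nets by a pair of orthogonal subspaces. None of its results is used in our proofs.

Passing a scaling of homogeneous coordinates from vertex to vertex is also a known device. We borrow it from the construction of Moutard lifts of Koenigs nets, see \cite{BSK,BCHPR}.

Among later developments, Kilian, M\"uller and Tervooren~\cite{KMT} study cone-nets, for which perspectivity is required in one direction only. Pirahmad, Pottmann and Skopenkov~\cite{PPS} treat the cone-cylinder nets, which are an affine special case of the nets considered here. Nets whose Laplace sequences terminate after several steps are the subject of~\cite{BF,AF}. The three types of nets in Theorem~\ref{thm:circular} also occur in the discrete Vessiot theorem of Hertrich-Jeromin, Rossman and Szewieczek~\cite{HRS}.

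\subsection*{Notation and preliminaries}

We identify the points and lines of $\RP^n$ with the subspaces of $\R^{n+1}$ of dimension one and two, and write $x\vee x'$ for the line through two distinct points. Vectors are printed in bold. So $\hc x\in x$ means that $\hc x=0$ or $[\hc x]=x$.

The \emph{parameter lines} of a net $x:\Z^2\to\RP^n$ are its \emph{columns} ($i$ fixed) and its \emph{rows} ($j$ fixed). A \emph{parameter rectangle} has the corners $x_{i,j},x_{k,j},x_{k,l},x_{i,l}$ with $i\ne k$ and $j\ne l$. It is a \emph{face} if $k=i+1$ and $l=j+1$. A \emph{strip} consists of two neighboring columns or two neighboring rows. The columns $i$ and $k$ are \emph{in perspective} if there is a point $y$, the \emph{center}, such that $y,x_{i,j},x_{k,j}$ are collinear for every~$j$. The same definition applies to rows.

Section~\ref{sec:qnets} contains the complete proof of the main theorem. The remaining two sections are applications, to surfaces in Section~\ref{sec:smooth} and to circular nets in Section~\ref{sec:circular}.

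\section{Q-nets}
\label{sec:qnets}

In this section we fix the meaning of general position and prove the five equivalences.

\begin{definition}
A net $x:\Z^2\to\RP^n$ is a \emph{Q-net} if its faces are planar. It is a \emph{multi-Q-net} if all its parameter rectangles are planar.
\end{definition}

\begin{remark}
We assume the following.
\begin{itemize}
\item[(G1)] Any three vertices of a face span a plane.
\item[(G2)] No strip lies in a plane.
\end{itemize}
Both conditions belong to the standing assumptions of \cite[Sect.~2]{BPR}. There (G2) is stated explicitly, and (G1) is the genericity of the faces that is used to define the Laplace points.
\end{remark}

Denote the edge lines by $\ell^1_{i,j}=x_{i,j}\vee x_{i+1,j}$ and $\ell^2_{i,j}=x_{i,j}\vee x_{i,j+1}$. By (G1) the four edge lines of a face of a Q-net are distinct. Opposite ones meet in the \emph{Laplace points}
\[
  y^1_{i,j}=\ell^1_{i,j}\cap\ell^1_{i,j+1},
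  \qquad
  y^2_{i,j}=\ell^2_{i,j}\cap\ell^2_{i+1,j}.
\]
Again by (G1), a vertex cannot lie on two opposite edge lines. Since adjacent edge lines meet only in a vertex, we have:
\begin{itemize}
\item[$(*)$] \emph{A Laplace point of a face is not one of its vertices, and it does not lie on its edge lines of the other direction.}
\end{itemize}
The nets $y^1$ and $y^2$ are the \emph{Laplace transforms} of $x$.

\begin{theorem}[Bobenko, Pottmann, R\"orig]
\label{thm:main}
For a Q-net $x:\Z^2\to\RP^n$ satisfying {\rm(G1)} and {\rm(G2)}, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $x$ is a multi-Q-net.
\item[(ii)] Any two columns, and any two rows, are in perspective.
\item[(iii)] Any two neighboring columns, and any two neighboring rows, are in perspective.
\item[(iv)] $x$ is a projective translation net: $x_{i,j}=[\hc p_i+\hc q_j]$ for some $\hc p,\hc q:\Z\to\R^{n+1}$.
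\item[(v)] Both Laplace transforms degenerate to curves: $y^1_{i,j}=y^1_i$ is independent of $j$, and $y^2_{i,j}=y^2_j$ is independent of $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove a single cycle of implications. In the first four we treat columns; rows are treated in the same way.

\smallskip
(iv) $\Rightarrow$ (ii):
The difference $(\hc p_i+\hc q_j)-(\hc p_k+\hc q_j)$ does not depend on $j$. It represents a center for the columns $i$ and $k$, unless it is zero. In that case the columns coincide and any point is a center.

\smallskip
(ii) $\Rightarrow$ (i):
The corners of a parameter rectangle lie on two lines through a center.

\smallskip
(i) $\Rightarrow$ (iii):
Fix $i$. By (i) the lines $\ell_j=\ell^1_{i,j}$ meet pairwise. Let $y$ be the common point and $E$ the common plane of $\ell_0$ and $\ell_1$. Every $\ell_j\not\subset E$ meets $E$ only once, so it passes through $y$. By (G2) there is such a line $\ell_m$. Every $\ell_j\subset E$ meets $\ell_m$, and can do so only in $\ell_m\cap E=y$. Thus $y$ is a center.

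\smallskip
(iii) $\Rightarrow$ (v):
A center for the columns $i$ and $i+1$ lies on all lines $\ell^1_{i,j}$, so it equals $y^1_{i,j}$ for every $j$.

\smallskip
(v) $\Rightarrow$ (iv):
Each edge line carries a Laplace point, namely $y^1_i$ on $\ell^1_{i,j}$ and $y^2_j$ on $\ell^2_{i,j}$. By $(*)$, the ends $x,x'$ of an edge and its Laplace point $y$ are three distinct points of a line. Hence a nonzero $\hc x\in x$ determines a unique nonzero $\hc x'\in x'$ by the rule
\begin{equation}
  \label{eq:rule}
  \hc x'-\hc x\in y .
\end{equation}
Choose a nonzero $\hc x_{0,0}\in x_{0,0}$. Apply the rule along row $0$, and then from each vertex of this row along its column. Every vertex is reached exactly once.

Fix $i$ and put $\hc d_j=\hc x_{i+1,j}-\hc x_{i,j}$. Then $\hc d_0\in y^1_i$. Suppose that $\hc d_j\in y^1_i$ and let $k=j\pm1$. Since the rule holds along both columns,
\[
  \hc d_k-\hc d_j=(\hc x_{i+1,k}-\hc x_{i+1,j})-(\hc x_{i,k}-\hc x_{i,j})\in y^2_{\min(j,k)} .
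\]
On the other hand, $\hc d_k$ and $\hc d_j$ both belong to the line $\ell^1_{i,k}$, which by $(*)$ does not contain this Laplace point. Therefore $\hc d_k=\hc d_j$, and by induction $\hc d_j=\hc d_0$ for all $j$. This says that $\hc x_{i,j}-\hc x_{i,0}$ is unchanged when $i$ increases by one. So
\begin{equation}
  \label{eq:sum}
  \hc x_{i,j}=\hc x_{i,0}+(\hc x_{0,j}-\hc x_{0,0})
\end{equation}
for all $i,j\in\Z$, which is (iv).
\end{proof}

Condition (G2) was used only in (i) $\Rightarrow$ (iii). As (ii) trivially implies (iii), the conditions (ii)--(v) are equivalent under (G1) alone, even for nets in a plane. For (i) one cannot weaken (G2) to the requirement that the whole net is not planar.

\begin{example}
Let $x_{i,j}=(i,i^2,j)\in\R^3$, except that $x_{0,0}=(0,0,\tfrac12)$. The net is not planar and satisfies (G1). Its columns lie on parallel lines, so (i) holds. But the lines $\ell^1_{0,j}$ with $j\neq0$ are parallel to each other and not to $\ell^1_{0,0}$, so (iii) fails.
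\end{example}

For $n=3$ the theorem can be read in the dual space, for a net of planes $P_{i,j}$. Condition (iii) then says that the lines in which neighboring planes intersect are coplanar along each strip. So (i) $\Leftrightarrow$ (iii) is also the characterization of multi-$Q^*$-nets by planar parameter lines \cite[Sect.~3]{BPR}.

\subsection*{Cauchy problem}
Formula~\eqref{eq:sum} recovers a multi-Q-net from row $0$, column $0$ and one Laplace point on each of their edge lines. One lifts these two polygons by~\eqref{eq:rule} and adds.

\section{Projective translation surfaces}
\label{sec:smooth}

For a surface we can compare every parameter line directly with a coordinate axis. The construction then needs no induction, and no derivatives. The result is a version of Degen's theorem~\cite{Degen}, with (G1) and (G2) imposed on all rectangles and on all pairs of parameter lines.

\begin{theorem}
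Let $f:[0,1]^2\to\RP^n$ be a map whose parameter rectangles are planar, with any three corners spanning a plane. Suppose that no two parameter lines of the same direction lie in a common plane. Then $f(u,v)=[\hc p(u)+\hc q(v)]$ for some $\hc p,\hc q:[0,1]\to\R^{n+1}$. If $f$ is of class $C^r$, then so are $\hc p$ and $\hc q$.
\end{theorem}

\begin{proof}
Let $u,v\neq0$. By the argument for (i) $\Rightarrow$ (iii), the lines $f(0,t)\vee f(u,t)$ have a common point $y^1(u)$, and the lines $f(t,0)\vee f(t,v)$ have a common point $y^2(v)$. These are the Laplace points of the rectangle $\{0,u\}\times\{0,v\}$. Choose a nonzero $\hc o\in f(0,0)$. By~\eqref{eq:rule} there are $\hc a(u)\in y^1(u)$ and $\hc b(v)\in y^2(v)$ with
\[
  [\hc o+\hc a(u)]=f(u,0),\qquad [\hc o+\hc b(v)]=f(0,v).
\]
The vector $\hc f(u,v)=\hc o+\hc a(u)+\hc b(v)$ is nonzero by $(*)$, and it belongs to both lines $f(u,0)\vee y^2(v)$ and $f(0,v)\vee y^1(u)$. These are the two edge lines through $f(u,v)$, so $[\hc f(u,v)]=f(u,v)$. With $\hc a(0)=\hc b(0)=0$ this holds on the axes too, and we put $\hc p=\hc o+\hc a$ and $\hc q=\hc b$.

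For the regularity, fix $(u_1,v_1)$ and consider the identity
\[
  \hc f(u,v_1)+\hc f(u_1,v)-\hc f(u,v)=\hc f(u_1,v_1),
  \qquad u\ne u_1,\ v\ne v_1 .
\]
The three vectors on the left are independent. Locally they are multiples of $C^r$ lifts of $f$, and by Cramer's rule the three factors are $C^r$ functions of $(u,v)$. As $(u_1,v_1)$ is arbitrary, $\hc f$ is of class $C^r$, and hence so are $\hc p$ and $\hc q$.
\end{proof}

\section{Circular nets}
\label{sec:circular}

We now deduce the classification of multi-circular nets \cite[Sect.~7]{BPR}. The normal forms can be read off from the coordinates of $\hc p_i+\hc q_j$, so there is no need to generate the net by reflections.

\begin{definition}
A net $x:\Z^2\to\R^3\cup\{\infty\}$ is \emph{multi-circular} if the corners of each parameter rectangle lie on a circle. Straight lines count as circles.
\end{definition}

We assume that the four vertices of each face are distinct and that no strip lies on a circle. This is weaker than the assumptions of~\cite{BPR}, where the faces are embedded and adjacent faces have different circumcircles.

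We use the projective model of M\"obius geometry \cite[Sect.~9.3]{BS}. Write $\hc x=(\xi,\sigma,\tau)\in\R^5$ with $\xi=(\xi_1,\xi_2,\xi_3)$, denote the corresponding basis by $\hc e_1,\hc e_2,\hc e_3,\hc e_\sigma,\hc e_\tau$, and let
\[
  \langle\hc x,\hc x\rangle=|\xi|^2-\sigma\tau .
\]
This form has signature $(4,1)$. A nonzero null vector represents the point $\xi/\sigma\in\R^3$ if $\sigma\ne0$, and $\infty$ otherwise. No three points of the resulting quadric in $\RP^4$ are collinear. The circles are its plane sections with more than one point, and orthogonal maps act as M\"obius transformations. We also use Witt's theorem \cite[Ch.~III]{Artin}: an isometry between two subspaces of a real vector space with a nondegenerate quadratic form extends to an orthogonal map of the whole space.

\begin{theorem}[Bobenko, Pottmann, R\"orig]
\label{thm:circular}
Up to a M\"obius transformation and an exchange of $i$ and $j$, a multi-circular net is
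\begin{enumerate}
\item a surface of revolution, $x_{i,j}=(r_j\cos\varphi_i,\,r_j\sin\varphi_i,\,h_j)$,
\item a cone, $x_{i,j}=t_i\,c_j$ with unit vectors $c_j\in\R^3$, or
\item a cylinder, $x_{i,j}=(t_i,\,a_j,\,b_j)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\RP^4$ the net is a multi-Q-net satisfying (G1) and (G2). By Theorem~\ref{thm:main} it is represented by null vectors $\hc x_{i,j}=\hc p_i+\hc q_j$. The alternating sum of the equations $\langle\hc x,\hc x\rangle=0$ over the corners of a rectangle gives $\langle\hc p_i-\hc p_k,\hc q_j-\hc q_l\rangle=0$. So the nonzero subspaces
\[
  U=\lspan\{\hc p_i-\hc p_k \mid i,k\in\Z\},\qquad
  W=\lspan\{\hc q_j-\hc q_l \mid j,l\in\Z\}
\]
are orthogonal. Their dimensions add up to at most five, so we may assume that $\dim U\le2$. Rows $0$ and $1$ lie in $\lspan\{\hc x_{0,0},\hc x_{0,1}\}+U$, so (G2) forces $\dim U=2$.

The space $U$ meets a positive definite hyperplane nontrivially, so its signature is $(++)$, $(+-)$ or $(+0)$. In each case Witt's theorem lets us move $U$ to a coordinate plane. A change of $i$ changes $\hc x_{i,j}$ by a vector in $U$, and a change of $j$ by a vector in $U^\perp$.

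\smallskip
$(++)$: Take $U=\lspan\{\hc e_1,\hc e_2\}$. Then $\xi_1,\xi_2$ depend only on $i$, and $\xi_3,\sigma,\tau$ only on $j$. Hence both sides of $\xi_1^2+\xi_2^2=\sigma\tau-\xi_3^2$ equal a constant $R^2$, with $R>0$ because $U\ne0$. In particular $\sigma\ne0$, and $\xi/\sigma$ has the form~(1) with $r_j=R/\sigma$.

\smallskip
$(+-)$: Take $U=\lspan\{\hc e_\sigma,\hc e_\tau\}$. Then $\sigma,\tau$ depend only on $i$, and $\xi$ only on $j$. Hence both sides of $|\xi|^2=\sigma\tau$ equal a constant $R^2$, with $R>0$ because $W\neq0$. So $\sigma\ne0$, and $\xi/\sigma$ has the form~(2) with $t_i=R/\sigma$.

\smallskip
$(+0)$: Take $U=\lspan\{\hc e_1,\hc e_\tau\}$, so that $U^\perp=\lspan\{\hc e_2,\hc e_3,\hc e_\tau\}$. Then $\xi_1$ depends only on $i$, the coordinates $\xi_2,\xi_3$ depend only on $j$, and $\sigma$ is constant. It is nonzero, since not all vertices are $\infty$. So $\xi/\sigma$ has the form~(3).
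\end{proof}

\begin{remark}
If the faces are embedded, then the $r_j$ in (1) all have the same sign, and so do the $t_i$ in (2). Indeed, the diagonals of an embedded face meet inside the quadric, in the point represented by $\hc x_{i,j}+\hc x_{i+1,j+1}=\hc x_{i+1,j}+\hc x_{i,j+1}$. If the sum of two null vectors is timelike, both lie in the half of the light cone that encloses the sum. Thus all $\hc x_{i,j}$ lie in the same half, and $\sigma$ does not change sign.
\end{remark}

\end{document}
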